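\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bk}{\Bbbk}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tto}{\dashrightarrow}
\newcommand{\imunit}{\mathsf{i}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title[Transcendental dynamical degrees]{A short construction of birational
maps with transcendental dynamical degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
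We give a short proof of the theorem of Bell, Diller, Jonsson and Krieger
that $\bP^d$, $d\ge3$, has birational selfmaps with transcendental dynamical
degree. The examples are explicit. Their degrees are computed by unique
factorization, and the only deep tool is Evertse's inequality for sums of
$S$-integers.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

The degree of a dominant rational map $f\colon\bP^d\tto\bP^d$ is the common
degree of the coprime forms that define it. Degrees are submultiplicative
under composition, so the iterates of $f$ have a growth rate
\[
\lambda(f):=\lim_{n\to\infty}(\deg f^n)^{1/n},
\]
called the \emph{(first) dynamical degree}. Bellon and Viallet~\cite{BV}
conjectured that $\lambda(f)$ is algebraic when $f$ is birational, and this is
true on surfaces~\cite{DF}. Bell, Diller and Jonsson~\cite{BDJ} found
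non-invertible maps of $\bP^2$ for which $\lambda(f)$ is transcendental.
Together with Krieger~\cite{BDJK}, they then disproved the conjecture in every
dimension $d\ge3$. Sugimoto~\cite{Sug} has since used that construction to make
all intermediate dynamical degrees transcendental when $d\ge6$.

Here we give a short proof of the main theorem of~\cite{BDJK}. We use affine
coordinates $y_i=x_i/x_0$ on $\bP^d$. For $A=(a_{ik})\in\SL_d(\Z)$, let $h_A$
be the birational \emph{monomial map} whose $i$th coordinate is
$\prod_k y_k^{a_{ik}}$.

\begin{theorem}
\label{thm:main}
Let $d\ge3$, and let $\bk$ be a field of characteristic different from $2$.
There are a birational involution $g$ of $\bP^d_\bk$ and infinitely many
matrices $A\in\SL_d(\Z)$ such that $f=g\circ h_A$ has transcendental dynamical
degree. One can take
\begin{equation}
\label{eq:g}
g(y_1,\dots,y_d)=\Bigl(-y_1,\ \frac{1+y_1}{1-y_1}\,y_2,\ y_3,\dots,y_d\Bigr)
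\end{equation}
and $A=A_m\oplus I_{d-3}$, where $m$ is any odd prime and
\begin{equation}
\label{eq:A}
A_m=\begin{pmatrix}1&-m&-m\\ -m&1&0\\ m^2+m&-m&1\end{pmatrix}.
\end{equation}
\end{theorem}

As in~\cite{BDJK}, the coefficients of these maps lie in $\{-1,0,1\}$. Two
closing remarks show that the characteristic polynomial of $A$ can be taken
irreducible in every dimension, and that a variant of $g$ works in
characteristic $2$.

We keep the plan of~\cite{BDJ,BDJK}, which is to show that $\lambda(f)$ solves a
power series equation having no algebraic solution. Call a matrix
$A\in\SL_d(\Z)$ \emph{admissible} if, for every $n\ge1$, the $d$ entries in the
first row of $A^n$ are non-zero and have non-zero sum.

\begin{theorem}
\label{thm:deg}
Let $A\in\SL_d(\Z)$ be admissible, with spectral radius $r$, and set
$u_n:=(A^n)_{12}$. Suppose that $u_n/r^n$ does not tend to $0$. If $g$ is given
by~\eqref{eq:g}, then $\lambda=\lambda(g\circ h_A)$ satisfies $\lambda>r$ and
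\[
\sum_{n=1}^\infty|u_n|\,\lambda^{-n}=1.
\]
\end{theorem}

\begin{theorem}
\label{thm:trans}
Let $u_n=c_1\xi_1^n+\dots+c_d\xi_d^n$ be a sequence of integers, where $d\ge2$
and the $c_i$ and $\xi_i$ are complex algebraic numbers. Suppose that
\begin{itemize}
\item $c_2=\bar c_1\ne0$, $\xi_2=\bar\xi_1$, $|\xi_1|>1$, and $\xi_1/\xi_2$ is
not a root of unity;
\item $\xi_3,\dots,\xi_d$ are real, with $0<|\xi_i|<1$.
\end{itemize}
Then $\sum_{n\ge1}|u_n|x^n$ is transcendental for every algebraic
$x\in(0,|\xi_1|^{-1})$.
\end{theorem}

In~\cite{BDJK} the degree formula is obtained by following lines through a
tower of toric varieties. The transcendence argument needs a ``discordance''
condition, which is arranged for suitable conjugates of a given matrix using
the Hadamard quotient theorem and the congruence subgroup property. An explicit
example is then certified by linear forms in logarithms and a computer
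calculation. Three changes let us dispense with all of this.

The first is the involution~\eqref{eq:g}, which differs from the one
in~\cite{BDJK} and is built from the shears familiar as cluster mutations. Each
iteration of $f$ creates two new polynomial factors, and these are coprime to
all earlier ones for the same reason as in Euclid's proof that there are
infinitely many primes. Theorem~\ref{thm:deg} follows by counting factors, in
the spirit of the degree computations in~\cite{Hal,Via}. The resulting series
involves the sign of a single linear recurrence.

The second is a choice of scale. The signs of the $u_n$ code an irrational
rotation, so they nearly repeat after a continued fraction denominator $q$. We
measure the exceptions against the \emph{next} denominator $p$. On that scale
they are evenly spread, however well or badly the rotation is approximable.

The third concerns non-vanishing, which is the delicate point in~\cite{BDJK}.
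Rather than analyze all possible cancellations in a certain sum of monomials in
$x\xi_1,\dots,x\xi_d$, we follow one pure power of $x\xi_1$. A comparison of
arguments and moduli shows that nothing can cancel it.

The rest of the diophantine argument has clear precedents. Clearing the
denominators of periodic approximations, cutting the resulting series at a gap,
and applying Evertse's inequality and unit equations are all ideas
from~\cite{BDJ,BDJK}, with roots in the work of Corvaja and Zannier~\cite{CZ}.
Luca, Ouaknine and Worrell~\cite{LOW} proved related results for codings of
rotations evaluated at multiplicatively independent points, and
Nguyen~\cite{Ngu} has given a general criterion for nearly periodic series
evaluated at one point. We use no result from these papers.

We prove Theorem~\ref{thm:deg} in \S\ref{sec:degrees}. After recalling some
diophantine facts in \S\ref{sec:background}, we prove Theorem~\ref{thm:trans}
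in \S\ref{sec:proof}. In \S\ref{sec:conclusion} we check that both theorems
apply to the matrices~\eqref{eq:A}.

\section{Degrees of the iterates}
\label{sec:degrees}

Throughout this section $A$ is as in Theorem~\ref{thm:deg}, $h=h_A$ and
$f=g\circ h$. Note that $g$ is an involution, since replacing $y_1$ by $-y_1$
inverts $(1+y_1)/(1-y_1)$.

A non-zero rational function $F$ on $\bP^d$ is a quotient of two coprime forms
in $x_0,\dots,x_d$ of the same degree, which we denote by $\deg F$. This degree
is subadditive under products. The degree of a rational map is that of the
least common denominator of its affine coordinates $F_i$, so
\begin{equation}
\label{eq:compare}
\max_i\deg F_i\le\deg(F_1,\dots,F_d)\le\sum_i\deg F_i.
\end{equation}

\subsection{Factoring the iterates}
For $n\ge0$, let $G_n$ be the first affine coordinate of $h\circ f^n$. It is
non-constant because $h\circ f^n$ is birational. Write $G_n=P_n/Q_n$, where
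$P_n$ and $Q_n$ are coprime forms of degree $e_n:=\deg G_n$, and set
\[
R_n:=\frac{1+G_n}{1-G_n}=\frac{Q_n+P_n}{Q_n-P_n}.
\]
One passes from $h\circ f^n$ to $f^{n+1}$ by changing the sign of the first
coordinate and multiplying the second by $R_n$. By induction on $n$, the $i$th
coordinate of $f^n$ is therefore
\begin{equation}
\label{eq:fn}
\pm\prod_{k=1}^d y_k^{(A^n)_{ik}}\ \prod_{j=0}^{n-1}R_j^{(A^{n-1-j})_{i2}}.
\end{equation}
Applying $h$ once more gives
\begin{equation}
\label{eq:Gn}
G_n=\pm M_n\prod_{j=0}^{n-1}R_j^{u_{n-j}},
\qquad\text{where}\quad M_n:=\prod_{k=1}^d y_k^{(A^{n+1})_{1k}}.
\end{equation}

\begin{lemma}
\label{lem:coprime}
The forms $x_0,\dots,x_d$ and $Q_j+P_j$, $Q_j-P_j$, $j\ge0$, are pairwise
coprime. Moreover, for all $n\ge0$,
\begin{equation}
\label{eq:rec}
e_n=\deg M_n+\sum_{j=0}^{n-1}|u_{n-j}|\,e_j.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $x_0,\dots,x_d$ and the forms $Q_j\pm P_j$ with $j<n$ are pairwise
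coprime, as is clear when $n=0$. Then~\eqref{eq:Gn} expresses $G_n$ as a product
of powers of these forms, among which there is no cancellation. Taking the
degree of the numerator gives~\eqref{eq:rec}.

Every exponent in this product is non-zero because $A$ is admissible; the
exponent of $x_0$ is minus the sum of the first row of $A^{n+1}$. Hence each of
the forms divides $P_nQ_n$. The two new forms $Q_n\pm P_n$ are coprime to
$P_nQ_n$, and so to all the old ones. They are coprime to each other since
$2\ne0$ in $\bk$. This completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:deg}}
Consider the power series
\[
E(t):=\sum_{n\ge0}e_nt^n,\qquad
B(t):=\sum_{n\ge0}(\deg M_n)t^n,\qquad
U(t):=\sum_{n\ge1}|u_n|t^n.
\]
Let $0<t<1/r$, so that $\sum\|A^n\|t^n$ converges. Then $B(t)$ and $U(t)$ are
finite and positive. From~\eqref{eq:compare} and~\eqref{eq:fn} we get
\[
\frac{e_n}{\deg h}\le\deg f^n\le
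C\Bigl(\|A^n\|+\sum_{j=0}^{n-1}\|A^{n-1-j}\|\,e_j\Bigr)
\]
for some constant $C$. Thus $\sum(\deg f^n)t^n$ converges if and only if $E(t)$
does.

By~\eqref{eq:rec} we have $E=B+UE$, that is, $E=B\,(1+U+U^2+\cdots)$ as formal
series. All coefficients are non-negative, so $E(t)$ converges if and only if
$U(t)<1$. Since $u_n/r^n\not\to0$, the function $U$ increases continuously from
$0$ to $\infty$ on $(0,1/r)$. The point of this interval at which $U=1$ is
therefore the radius of convergence of $\sum(\deg f^n)t^n$, which is
$1/\lambda(f)$. \qed

\section{Diophantine preliminaries}
\label{sec:background}

\subsection{Sums of $S$-integers}
Let $K$ be a number field. We normalize its absolute values in the usual way,
so that the product formula holds and $|z|_v=|\iota(z)|^2$ when $v$ comes from a
non-real embedding $\iota$. Let $S$ be a finite set of places that contains the
infinite ones. An element $z\in K$ is an \emph{$S$-integer} if $|z|_v\le1$ for
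all $v\notin S$, and an \emph{$S$-unit} if $|z|_v=1$ for all $v\notin S$. In the
latter case $\prod_{v\in S}|z|_v=1$. For
$\mathbf{w}=(w_1,\dots,w_\ell)\in K^\ell$, put
\[
H_S(\mathbf{w}):=\prod_{v\in S}\max_k|w_k|_v.
\]
We call the sum $w_1+\dots+w_\ell$ \emph{non-degenerate} if no non-empty subsum,
including the whole sum, vanishes. The following consequence of the Subspace
Theorem is due to Evertse~\cite{Eve}; see~\cite[Proposition~6.2.1]{EG}. It is
trivial when $\ell=1$.

\begin{theorem}
\label{thm:evertse}
Given $T\subset S$, $\ell\ge1$ and $\epsilon>0$, there exists $c>0$ such that
every non-degenerate sum $w_1+\dots+w_\ell$ of $S$-integers satisfies
\[
\prod_{v\in T}|w_1+\dots+w_\ell|_v\cdot\prod_{k=1}^\ell\prod_{v\in S}|w_k|_v
\ \ge\ c\,H_S(\mathbf{w})^{-\epsilon}\prod_{v\in T}\max_k|w_k|_v.
\]
\end{theorem}

It contains the classical finiteness theorem for unit equations.

\begin{corollary}
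\label{cor:unit}
For each $\ell$, there are only finitely many non-degenerate sums of $S$-units
with $w_1+\dots+w_\ell=1$.
\end{corollary}

\begin{proof}
Taking $T=S$ and $\epsilon=1/2$ bounds $H_S(\mathbf{w})$, which is the height of
the point $[w_1:\dots:w_\ell]$. Northcott's theorem leaves finitely many such
points, and each of them determines $\mathbf{w}$.
\end{proof}

\subsection{Near periods of a rotation}
The next lemma is a form of the three gap theorem~\cite{Sla}. We write $\{t\}$
for the fractional part of $t$, and $\|t\|$ for its distance to $\Z$.

\begin{lemma}
\label{lem:rotation}
Let $s_n=(-1)^{\lfloor n\theta+\varphi\rfloor}$ for $n\in\Z$, where $\theta$ and
$\varphi$ are real and $\theta$ is irrational. For infinitely many positive
integers $q$, there are an integer $p\ge q$ and a sign $\sigma=\pm1$ such that
\[
J:=\{n\in\Z: s_n\ne\sigma s_{n-q}\}
\]
is unbounded above and below, and consecutive elements of $J$ differ by at
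least $p$ and at most $2p$.
\end{lemma}

\begin{proof}
Let $a/q<\theta<b/p$ be consecutive continued fraction convergents of $\theta$,
with $1<q<p$. Write $q\theta=a+\delta$ and $p\theta=b-\delta'$. By the basic
properties of convergents~\cite[Chapter~I]{Cas}, we have
$0<\delta'<\delta<1/2$, and $\|n\theta\|\ge\delta$ whenever $0<n<p$. With
$\sigma=(-1)^a$ we get
$\sigma s_{n-q}=(-1)^{\lfloor n\theta+\varphi-\delta\rfloor}$. Hence
\[
J=\{n\in\Z:\{n\theta+\varphi\}<\delta\},
\]
which is unbounded in both directions since $\theta$ is irrational.

If $n<n'$ lie in $J$, then $\|(n'-n)\theta\|<\delta$, so $n'-n\ge p$. Finally,
let $n\in J$. If $\{n\theta+\varphi\}\ge\delta'$, then $n+p\in J$, and otherwise
$n+p+q\in J$.
\end{proof}

\section{Proof of Theorem~\ref{thm:trans}}
\label{sec:proof}

\subsection{Setup}
After discarding terms, we may assume that every $c_i$ is non-zero. Choose real
$\theta$ and $\varphi$ such that
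\[
c_1\xi_1^n=|c_1\xi_1^n|\,e^{\pi\imunit(n\theta+\varphi-1/2)}
\]
for all $n$, and set $s_n:=(-1)^{\lfloor n\theta+\varphi\rfloor}$. The number
$\theta$ is irrational because $\xi_1/\xi_2=e^{2\pi\imunit\theta}$ is not a root
of unity. We have
\[
s_nu_n=2|c_1\xi_1^n|\,\bigl|\sin\pi(n\theta+\varphi)\bigr|
+s_n\sum_{i\ge3}c_i\xi_i^n.
\]
The last sum tends to $0$ and $s_nu_n$ is an integer. So for large $n$ we have
$s_nu_n\ge0$, that is, $s_nu_n=|u_n|$. Put $\rho_i:=x\xi_i$, so that
$0<|\rho_i|\le|\rho_1|<1$. The series in the theorem then differs by an
algebraic number from
\[
\Omega:=\sum_{i=1}^d c_i\sum_{n\ge0}s_n\rho_i^n.
\]

Suppose that $\Omega$ is algebraic. Let $K\subset\C$ be a number field
containing $\Omega$ and all the $c_i$ and $\rho_i$. Since $\rho_1$ is not real,
$K$ has a place $v_0$ with $|\cdot|_{v_0}=|\cdot|^2$. Choose $S$ so that
$\Omega$ is an $S$-integer, while $2$ and all the $c_i$ and $\rho_i$ are
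$S$-units.

\subsection{A sparse expansion}
Take $q$, $p$, $\sigma$ and $J$ from Lemma~\ref{lem:rotation}, and let
$n_1<n_2<\cdots$ be the elements of $J$ that are at least $q$. Then
\begin{equation}
\label{eq:gaps}
n_{j+1}-n_j\ge p\qquad\text{and}\qquad (j-1)p\le n_j\le3jp.
\end{equation}
By the definition of $J$,
\[
(1-\sigma\rho_i^q)\sum_{n\ge0}s_n\rho_i^n
=\sum_{n=0}^{q-1}s_n\rho_i^n+2\sum_{j\ge1}s_{n_j}\rho_i^{n_j}.
\]
It follows that the number
\begin{equation}
\label{eq:w}
w:=\Omega\prod_{k=1}^d(1-\sigma\rho_k^q)
-\sum_{i=1}^dc_i\prod_{k\ne i}(1-\sigma\rho_k^q)\sum_{n=0}^{q-1}s_n\rho_i^n
\end{equation}
is the sum of an absolutely convergent series of $S$-units:
\begin{equation}
\label{eq:z}
w=\sum_\alpha z_\alpha,\qquad
z_\alpha:=2(-\sigma)^{\#I}s_{n_j}\,c_i\,\rho_i^{n_j}\prod_{k\in I}\rho_k^q.
\end{equation}
Here $\alpha=(j,i,I)$ runs over the triples with $j\ge1$, $1\le i\le d$ and
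$I\subset\{1,\dots,d\}\setminus\{i\}$. This index set does not depend on $q$,
although $p$, $n_j$, $w$ and $z_\alpha$ do.

We now let $q\to\infty$, so that also $p\to\infty$. By~\eqref{eq:gaps} and a
diagonal argument, we may restrict $q$ to an infinite set $\cN$ along which
$q/p$ and each $n_j/p$ converge. Every index $\alpha$ then has a finite
\emph{level} $\tau_\alpha$, defined by
\[
|z_\alpha|=e^{-\tau_\alpha p+o(p)}.
\]
Setting $\kappa:=-\log|\rho_1|>0$, we also have, for all $q$ and all
$\alpha=(j,i,I)$,
\begin{equation}
\label{eq:uniform}
|z_\alpha|\le2|c_i|\,e^{-\kappa(j-1)p},
\qquad\text{and hence}\qquad \tau_\alpha\ge\kappa(j-1).
\end{equation}
In particular, only finitely many indices have level below any given bound.

\subsection{Truncating the expansion}
The assumption that $\Omega$ is algebraic forces the tails of~\eqref{eq:z} to
vanish. Below, $\ll$ and $O(\cdot)$ hide constants that are independent of $q$.

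\begin{lemma}
\label{lem:truncate}
There exists $t_0$ with the following property. For each fixed $t\ge t_0$ and
all sufficiently large $q\in\cN$,
\[
w=\sum_{\tau_\alpha\le t}z_\alpha.
\]
\end{lemma}

\begin{proof}
Expanding~\eqref{eq:w} writes $w$ as a sum of $O(q)$ terms, each of which is
$\pm\Omega$ or $\pm c_i$ times a monomial of degree at most $dq$ in
$\rho_1,\dots,\rho_d$. So $w$ is an $S$-integer, and $|w|_v\le e^{O(p)}$ for all
$v\in S$. Choose $t_0$ such that
\begin{equation}
\label{eq:t0}
\prod_{v\in S\setminus\{v_0\}}|w|_v\le e^{2t_0p}\qquad\text{for all }q\in\cN.
\end{equation}

Fix $t\ge t_0$, pick $t'>t$ so that no level lies in $(t,t']$, and set
\[
\Delta:=w-\sum_{\tau_\alpha\le t}z_\alpha=\sum_{\tau_\alpha>t'}z_\alpha.
\]
By~\eqref{eq:uniform}, the terms on the right with $\kappa(j-1)>t'$ contribute
$O(e^{-t'p})$ in total. There are finitely many others, each of level greater
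than $t'$. Thus
\begin{equation}
\label{eq:upper}
|\Delta|\ll e^{-t'p}.
\end{equation}

Suppose that $\Delta\ne0$ for infinitely many $q\in\cN$. For such $q$, delete a
maximal vanishing subsum (possibly empty) from the finite sum
$w-\sum_{\tau_\alpha\le t}z_\alpha$. This leaves a non-degenerate sum
$\Delta=w_1+\dots+w_\ell$ with $1\le\ell\ll1$. If the term $w$ has survived, we
list it first, so that $w_2,\dots,w_\ell$ are $S$-units in any case.
By~\eqref{eq:gaps}, each of the finitely many $z_\alpha$ involved satisfies
$|z_\alpha|_v\le e^{O(p)}$ for $v\in S$, and so $H_S(\mathbf{w})\le e^{O(p)}$.
Theorem~\ref{thm:evertse} with $T=\{v_0\}$ now gives, for every $\epsilon>0$,
\[
|\Delta|^2\gg e^{-\epsilon p}\,\frac{|w_1|_{v_0}}{\prod_{v\in S}|w_1|_v}.
\]
If $w_1$ is the term $w$, the fraction is at least $e^{-2t_0p}$
by~\eqref{eq:t0}. Otherwise $w_1=-z_\alpha$ with $\tau_\alpha\le t$, and the
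fraction equals $|z_\alpha|^2=e^{-2\tau_\alpha p+o(p)}$. Either way,
$|\Delta|^2\gg e^{-(2t+\epsilon)p+o(p)}$. This contradicts~\eqref{eq:upper} when
$\epsilon<2(t'-t)$.
\end{proof}

\subsection{Completing the proof}
Fix $j$ with $\kappa(j-1)>t_0$, and let $\beta:=(j,1,\emptyset)$. Then
$z_\beta=\pm2c_1\rho_1^{n_j}$ and $\tau_\beta>t_0$. Applying
Lemma~\ref{lem:truncate} with $t=t_0$ and with $t=\tau_\beta$, and subtracting,
we obtain
\[
\sum_{t_0<\tau_\alpha\le\tau_\beta}z_\alpha=0
\]
for all large $q\in\cN$. Take a minimal vanishing subsum containing $z_\beta$
and divide it by $-z_\beta$. This expresses $1$ as a non-degenerate sum of
boundedly many $S$-units $-z_\alpha/z_\beta$ with $\alpha\ne\beta$. By
Corollary~\ref{cor:unit}, after passing to an infinite subset of $\cN$, there is
a fixed index $\alpha\ne\beta$ for which $z_\alpha/z_\beta$ does not depend
on~$q$.

Let $\rho_1^{a_1}\cdots\rho_d^{a_d}$ be the monomial that appears in $z_\alpha$
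in~\eqref{eq:z}. Each exponent $a_k$ is either $0$ or at least $q$. Shrinking
$\cN$ again to fix the signs, we find that
\[
\mu:=\rho_1^{a_1-n_j}\rho_2^{a_2}\cdots\rho_d^{a_d}
\]
is independent of $q$. Since $\rho_2=\bar\rho_1$ and $\rho_3,\dots,\rho_d$ are
real,
\[
\mu/\bar\mu=(\xi_1/\xi_2)^{a}
\quad\text{and}\quad
|\mu|=|\rho_1|^{a}\,|\rho_1|^{2a_2}\prod_{k\ge3}|\rho_k|^{a_k},
\qquad\text{where } a:=a_1-a_2-n_j.
\]
The first equation shows that $a$ is constant, because $\xi_1/\xi_2$ is not a
root of unity. As all $|\rho_k|<1$, the second then shows that $a_2,\dots,a_d$
are bounded, so they vanish for large $q$. This means that
$\alpha=(j',1,\emptyset)$ for some $j'\ne j$. But then
$|a|=|n_{j'}-n_j|\ge p\to\infty$ by~\eqref{eq:gaps}, a contradiction. Hence
$\Omega$ is transcendental. \qed

\section{Conclusion and further examples}
\label{sec:conclusion}

\subsection{Proof of Theorem~\ref{thm:main}}
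We first combine Theorems~\ref{thm:deg} and~\ref{thm:trans}.

\begin{proposition}
\label{prop:criterion}
Let $d\ge3$, and suppose that $A\in\SL_d(\Z)$ has two non-real eigenvalues
$\xi_1$, $\xi_2=\bar\xi_1$ and $d-2$ distinct eigenvalues
$\xi_3,\dots,\xi_d\in(0,1)$. Then:
\begin{itemize}
\item[(i)] the characteristic polynomial of $A$ is irreducible over $\Q$, and no
quotient $\xi_i/\xi_k$ with $i\ne k$ is a root of unity;
\item[(ii)] if $A$ is admissible, then $\lambda(g\circ h_A)$ is transcendental.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\det A=1$, we have $|\xi_1|>1$. A non-constant monic factor in $\Z[t]$ of
the characteristic polynomial has constant term $\pm1$, so its roots cannot all
lie in $(0,1)$. It must therefore vanish at the simple root $\xi_1$, and
irreducibility follows. The only quotients $\xi_i/\xi_k$, $i\ne k$, of modulus
$1$ are $(\xi_1/\xi_2)^{\pm1}$. A Galois automorphism taking $\xi_1$ to $\xi_3$
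sends these to numbers of modulus different from $1$. This proves~(i).

Diagonalizing $A$ gives $u_n=(A^n)_{12}=\sum_ic_i\xi_i^n$ with algebraic $c_i$
and $c_2=\bar c_1$. If $A$ is admissible, then $c_1\ne0$, for otherwise the
non-zero integers $u_n$ would tend to $0$. By~(i), the powers of
$\xi_1/|\xi_1|$ are dense in the unit circle, so
\[
u_n/|\xi_1|^n=2\re\bigl(c_1\xi_1^n/|\xi_1|^n\bigr)+o(1)
\]
does not tend to $0$. By Theorem~\ref{thm:deg}, the number
$x=1/\lambda(g\circ h_A)$ lies in $(0,|\xi_1|^{-1})$ and satisfies
$\sum_{n\ge1}|u_n|x^n=1$. By Theorem~\ref{thm:trans}, it is not algebraic.
\end{proof}

Now let $m$ be an odd prime. The matrix
\[
C=\begin{pmatrix}0&1&1\\ 1&0&0\\ -m-1&1&0\end{pmatrix}
\]
has characteristic polynomial $t^3+mt-1$. Hence $\det C=1$ and
\[
A_m=I-mC=C^3\in\SL_3(\Z).
\]
The polynomial is strictly increasing on the real line, so it has one root in
$(0,1)$ and two non-real roots. Each root $\zeta$ gives an eigenvalue
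$1-m\zeta=\zeta^3$ of $A_m$. Thus $A_m$ also has one eigenvalue in $(0,1)$ and
two non-real ones.

We check admissibility by Skolem's $m$-adic argument. Let $n\ge1$. Since
$A_m^n\equiv I\pmod m$, both the entry $(A_m^n)_{11}$ and the sum of the first
row are congruent to $1$, and so are non-zero. For $k=2,3$, the binomial theorem
gives
\[
\frac{(A_m^n)_{1k}}{-nm}
=1+\sum_{l=2}^n\binom{n-1}{l-1}\frac{(-m)^{l-1}}{l}\,(C^l)_{1k}.
\]
As $l<m^{l-1}$ for $l\ge2$, every term of the sum has positive $m$-adic
valuation. Hence $(A_m^n)_{1k}\ne0$.

Proposition~\ref{prop:criterion} now proves Theorem~\ref{thm:main} for $d=3$.
If $d>3$ and $A=A_m\oplus I_{d-3}$, then the affine coordinates of $f^n$ are
those of the three-dimensional iterate, followed by $y_4,\dots,y_d$.
By~\eqref{eq:compare}, the dynamical degree is the same as for $d=3$. \qed

\subsection{Two variations}
Neither of the following remarks is needed for Theorem~\ref{thm:main}.

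\begin{remark}
For every $d\ge3$ one can take $A$ to have irreducible characteristic
polynomial. For a large integer $m$, let $C\in\SL_d(\Z)$ be the companion matrix
of
\[
\chi(t)=t^d+\prod_{k=1}^{d-2}(kmt-1).
\]
As $m\to\infty$ we have $\chi(s/m)\to\prod_k(ks-1)$, so $\chi$ has $d-2$
distinct positive roots of size $O(1/m)$. The other two roots have sum $O(1/m)$
and product greater than $1$, so they are not real. Thus
Proposition~\ref{prop:criterion}(i) applies to $C$. For non-zero $v\in\Z^d$, the
first coordinate of $C^nv$ is then a non-zero linear recurrence sequence in
which no quotient of distinct characteristic roots is a root of unity. Such a
sequence has finitely many zeros, by the Skolem--Mahler--Lech
theorem~\cite{Lech}. Taking for $v$ the standard basis vectors and their sum, we
see that $A=C^N$ is admissible for all large $N$, and
Proposition~\ref{prop:criterion} applies to it.
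\end{remark}

\begin{remark}
To include characteristic $2$, put $\phi(t)=(1+t+t^2)/(1+t^2)$ and use the
involution
\[
\tilde g(y)=\bigl(y_1,\ \phi(y_1)/y_2,\ 1/y_3,\ y_4,\dots,y_d\bigr).
\]
With $D=\diag(1,-1,-1,1,\dots,1)\in\SL_d(\Z)$, the map $\tilde g\circ h_{DA}$ is
$h_A$ followed by $y\mapsto(y_1,\phi(y_1)y_2,y_3,\dots,y_d)$. The argument of
\S\ref{sec:degrees} applies to it with $R_n=\phi(G_n)$. Indeed, over any field
the forms $Q_n^2+P_nQ_n+P_n^2$ and $Q_n^2+P_n^2$ are coprime to $P_nQ_n$ and to
each other. They have degree $2e_n$, so the equation in Theorem~\ref{thm:deg}
becomes $\sum_{n\ge1}|u_n|\lambda^{-n}=1/2$. Hence
$\lambda(\tilde g\circ h_{DA})$ is transcendental for all the matrices $A$
above.
\end{remark}

\end{document}
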